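\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\pbar}{\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ti}[1]{\widetilde{#1}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Concentrated Currents and Hodge Classes]{Concentrated Currents, Hodge Classes and Kodaira's Embedding Theorem}
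\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a closed positive $(p,p)$-current on a compact K\"ahler manifold. Suppose that, for a sequence of radii $r\to0$, the Lelong numbers of $T$ at scale $r$ are at least $|\log r|^{-\gamma}$ along its support, where $\gamma<1/3$. We prove that the class of $T$ is a real combination of rational Hodge classes. Such currents need not charge any analytic set. For $p=1$ they are plurisupported, so McCleerey's rationality question has a positive answer for them, and they can replace divisors in Kodaira's embedding theorem.

We also construct a deficient class which is not nef, answering a second question of McCleerey.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X^n,\omega)$ be a compact K\"ahler manifold. Closed positive currents on $X$ imitate analytic cycles in many respects, with one basic exception: the class of a cycle is rational, while the class of a current can move continuously. By Kodaira's theorem, this is what separates projective manifolds from K\"ahler ones. It is natural to ask how singular a current must be before its class inherits some rationality.

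McCleerey \cite{McC} calls a closed positive $(1,1)$-current {\bf plurisupported} if it is supported on a pluripolar set. He showed that these currents share many formal properties with divisors, and asked the following.

\begin{quest}[{\cite[Question 1.7]{McC}}]\label{question}
Does the class of a plurisupported current lie in the real N\'eron--Severi space $\mathrm{NS}(X,\R)$?
\end{quest}

He had two reasons to ask. A plurisupported current in a K\"ahler class allows one to run Witt Nystr\"om's proof \cite{WN} of the duality conjecture of \cite{BDPP}, and a positive answer would be a strong extension of Kodaira's theorem. The duality conjecture has since been proved by Tosatti \cite{Tos}, who found in every K\"ahler class a current supported on a closed Lebesgue null set. In particular, a null support puts no constraint on the class. This paper is about the extension of Kodaira's theorem.

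The positive results known to us are the structure theorems of King \cite{King}, Harvey--King \cite{HK}, Siu \cite{Siu} and Dinh--Lawrence \cite{DL}. They assume that the Lelong numbers are positive, or that the support has the Hausdorff measure of an analytic set, and conclude that the current is itself a sum of analytic sets. We prove rationality in a range where this conclusion is false.

For a closed positive $(p,p)$-current $T$, with $0<p<n$ and $d:=n-p$, write:
\[
\|T\|:=T\wedge\omega^d\quad\text{and}\quad \nu(T,x,r):=r^{-2d}\,\|T\|(B(x,r)).
\]
Up to a constant factor, $\nu(T,x,r)$ tends to the Lelong number at $x$ as $r\to0$.

\begin{defn}\label{conc}
We say that $T$ is {\bf $\gamma$-concentrated} if there are arbitrarily small $r>0$ such that:
\[
\nu(T,x,r)\geq|\log r|^{-\gamma}\quad\text{for all }x\in\Supp(T).
\]
\end{defn}

For every $\gamma>0$ there are such currents with no Lelong numbers at all (Example \ref{cantor}). When $p=1$ and $\gamma<1$ they are plurisupported (Proposition \ref{potential}). Our main result holds in every bidegree.

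\begin{thm}\label{main}
Let $T$ be a $\gamma$-concentrated $(p,p)$-current on a compact K\"ahler manifold $X$, with $\gamma<1/3$. Then every class in $H^{2p}(X,\R)$ which vanishes on $X\setminus\Supp(T)$ has type $(p,p)$. In particular:
\[
[T]\in\big(H^{2p}(X,\Q)\cap H^{p,p}(X)\big)\otimes\R.
\]
\end{thm}

For example, a very general complex torus carries no non-zero current of this kind. For $p=1$, we obtain the following case of Question \ref{question}.

\begin{thm}\label{kodaira}
Let $T=\theta+dd^c\vp$ be a closed positive $(1,1)$-current on a compact K\"ahler manifold $X$, with $\theta$ smooth. Suppose either that $T$ is $\gamma$-concentrated for some $\gamma<1/3$, or that for some $\beta>3/4$ we have:
\begin{equation}\label{growth}
\vp\leq-\big|\log\dist(\cdot,\Supp(T))\big|^{\beta}\quad\text{near }\Supp(T).
\end{equation}
Then $[T]\in\mathrm{NS}(X,\R)$. If $[T]$ is K\"ahler, or merely big, then $X$ is projective.
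\end{thm}

An effective divisor satisfies \eqref{growth} for every $\beta<1$, so the existence of such a current in a K\"ahler class characterizes projective manifolds.

These results fall short of Question \ref{question} as posed. They say nothing about potentials which tend to $-\infty$ more slowly, and we do not know the best exponents. Some quantitative hypothesis is needed in Theorem \ref{main}, since its first assertion fails for general plurisupported currents (Example \ref{oka}). That example uses transcendental divisors on affine varieties. The work of Cornalba--Griffiths \cite{CG}, which relates the growth of such divisors to Hodge theory, is the closest in spirit to ours.

The idea of the proof is as follows. A class supported on $K=\Supp(T)$ gives a weight to each small transversal piece of $K$, just as a cycle gives a multiplicity to each component. At a small scale $\eta$, most of $K$ looks like a union of complex planes. So the periods of the class against forms of the wrong type are at most a power of $\eta$ times the largest weight. The difficulty is that $K$ may split into more and more sheets as $\eta\to0$, and the weights obey no a priori bound. We show that all the transversal pieces at scale $\eta$ are short combinations of very few of them. Cramer's rule then provides new weights, of size $\eta^{-o(1)}$, which represent the same class.

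Several of the tools are borrowed. The use of resultants to keep two factors of a small polynomial apart comes from Gelfond's transcendence criterion \cite{Gel}. Dissociated sets, and the shrinking of a set of numbers while preserving its short relations, come from additive combinatorics \cite{KL,TV}. Averaging over translates of a grid is the method of Federer--Fleming \cite{FF}.

The paper is organized as follows. In Section 2 we give examples and approximate $K$ by algebraic sets. Section 3 contains the main estimate, Proposition \ref{propagation}, and the construction of the weights. Theorems \ref{main} and \ref{kodaira} are proved in Section 4. Section 5 is independent of the others, and answers \cite[Question 4.6]{McC} on deficient classes.

We end the introduction with some notation. We normalize $d^c$ so that $dd^c\log|z|=\delta_0$ on $\C$. The current of integration along $Z$ is $\llbracket Z\rrbracket$, and $[T]$ is the class of $T$. In a chart we write $\nu_0(T,x,t)$ for the Euclidean version of $\nu(T,x,t)$, normalized to equal $1$ for a linear subspace through $x$. It is non-decreasing in $t$, and it is comparable to $\nu$ after changing $t$ by a bounded factor. We refer to \cite[Ch. III]{Dem} for basic facts on Lelong numbers. The constants $C,c>0$ may change from line to line, but never depend on the radius $r$.

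\section{Concentrated Currents}

We first relate Definition \ref{conc} to potentials and give two examples. We then show that the support of a concentrated current is locally very close to an algebraic set of small degree.

\subsection{Potentials and Examples}

\begin{prop}\label{potential}
Let $T=\theta+dd^c\vp$ be a closed positive $(1,1)$-current.
\begin{enumerate}
\item If $T$ is $\gamma$-concentrated with $\gamma<1$, then $\vp=-\infty$ on $\Supp(T)$.
\item If \eqref{growth} holds with $0<\beta<1$, then $T$ is $\gamma$-concentrated for every $\gamma>(1-\beta)/\beta$.
\end{enumerate}
\end{prop}
\begin{proof}
Work in finitely many charts, and let $x\in\Supp(T)$. By Jensen's formula, the mean of $\vp$ on the sphere of radius $t$ about $x$ is:
\[
-\int_t^{t_0}\nu_0(T,x,\tau)\frac{d\tau}{\tau}+O(1),
\]
uniformly in $x$, where $t_0$ is fixed. In case (1) this gives $\vp(x)\leq C-c|\log r|^{1-\gamma}$ along a sequence $r\to0$.

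In case (2), take $t=e^{-a}$. Since $\nu_0$ is bounded and non-decreasing, for all large $s<a$ we have:
\[
c\,a^\beta\leq Cs+a\,\nu_0(T,x,e^{-s}).
\]
Taking $s$ to be a small multiple of $a^\beta$ gives $\nu_0(T,x,e^{-s})\geq c\,s^{-(1-\beta)/\beta}$.
\end{proof}

\begin{exmp}\label{cantor}
Fix $0<\gamma'<1$. Take a Cantor set in $\R\subset\PP^1$ whose $j$-th stage has $2^j$ intervals of length $r_j=\exp(-2^{j/\gamma'})$. Let $\mu$ give each of these intervals mass $2^{-j}=|\log r_j|^{-\gamma'}$. The pull-back of $\mu$ under a holomorphic submersion $X\to\PP^1$ is $\gamma$-concentrated for all $\gamma>\gamma'$. Its Lelong numbers vanish, because $\mu$ has no atoms.
\end{exmp}

\begin{exmp}\label{oka}
Let $X$ be projective with $H^{2,0}(X)\neq0$, let $D$ be a hyperplane section, and let $\alpha\in H^2(X,\Z)$ be a class which is not of type $(1,1)$. On the Stein manifold $X\setminus D$, the class $\alpha$ is the Chern class of a holomorphic line bundle $L$. Let $f$ be the product of a non-zero section of $L$ and one of $L^{-1}$. Choose non-zero regular functions $f_j$ converging to $f$ locally uniformly, and let $Z_j$ be the closure of $\{f_j=0\}$ in $X$.

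For small $\varepsilon_j>0$, set $T:=\llbracket D\rrbracket+\sum\varepsilon_j\llbracket Z_j\rrbracket$. By Hurwitz's theorem:
\[
\Supp(T)=D\cup\{f=0\}\cup\bigcup_jZ_j.
\]
This compact set is locally pluripolar, hence pluripolar \cite{GZ}. However, $\alpha$ vanishes on its complement, because $L$ is trivial there.
\end{exmp}

\subsection{Boxes}

From here until the end of the proof of Theorem \ref{main}, we fix a non-zero $\gamma$-concentrated $(p,p)$-current $T$, with $0<\gamma<1/3$, and put $K:=\Supp(T)$. The radius $r$ tends to $0$ through values as in Definition \ref{conc}, and all assertions are made for $r$ small enough. We write:
\[
s:=|\log r|.
\]

\begin{lem}\label{cover}
Let $r\leq t\leq1$ and $E\subset K$, and let $E^t$ be the $t$-neighborhood of $E$. Then $E$ can be covered by at most $Cs^\gamma t^{-2d}\|T\|(E^t)$ open balls of radius $2t$.
\end{lem}
\begin{proof}
By monotonicity, $\|T\|(B(x,t))\geq cs^{-\gamma}t^{2d}$ for $x\in K$. Apply this to the points of a maximal $2t$-separated subset of $E$.
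\end{proof}

The same argument, with the usual area bounds for algebraic sets, proves the following.

\begin{lem}\label{algcover}
Inside a fixed ball, an algebraic set of pure dimension $e$ and degree $m$ can be covered by $Cmt^{-2e}$ balls of radius $t$, for any $t\leq1$. \hfill$\Box$
\end{lem}

\begin{defn}
A {\bf box} is an open set $U=\{|z|<8,\ |w|<1\}\subset X$, where $(z,w)\in\C^d\times\C^p$ are holomorphic coordinates near $\overline U$, such that $K$ does not meet $\overline U\cap\{|w|=1\}$. Its {\bf core} is $U\cap\{|z|<1\}$. We write $K_z\subset\C^p$ for the fiber of $K\cap U$ over $z$.
\end{defn}

In a box the map $z$ is proper on $K$, and $z_*T$ is a closed current of degree zero. Hence $T\wedge z^*dV$ pushes forward to a constant multiple of the Euclidean volume form $dV$.

\begin{lem}\label{boxes}
There is a finite cover of $K$ by open sets $O$, each with a finite list of boxes whose cores contain $\overline O$, such that:
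\[
\|T\|\leq C\sum T\wedge z^*dV\quad\text{on }O,
\]
where the sum runs over the list of $O$.
\end{lem}
\begin{proof}
Lemma \ref{cover} shows that $\mathcal H^{2d+1}(K)=0$. Fix a chart centered at $x\in K$. By Shiffman's slicing lemma \cite{Shi}, almost every linear subspace $L$ of complex dimension $p$ then satisfies $\mathcal H^1(K\cap L)=0$. Some small sphere of $L$ about $x$ therefore misses $K$. After a linear change of coordinates, we get a box centered at $x$ with $L=\{z=0\}$.

Since these $L$ are dense in the Grassmannian, the constant forms $z^*dV$ generate a dense subcone of the strongly positive cone. So finitely many of them generate a cone with $\omega^d(x)$ in its interior. This gives the inequality near $x$, and we conclude by compactness.
\end{proof}

We fix these sets and boxes, which do not depend on $r$.

\subsection{Approximation by Polynomials}

Set $k:=\lceil C_0s^\gamma\rceil$, where $C_0$ is a large constant determined by the next proof.

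\begin{prop}\label{poly}
In each box there are polynomials $P_1(z,w_1),\ldots,P_p(z,w_p)$ of total degree at most $Cs$, such that:
\begin{enumerate}
\item $P_j$ is monic of degree $k$ in $w_j$, with coefficients bounded by $e^{Ck}$ for $|z|\leq6$;
\item $|P_j|\leq2r$ on $K\cap U\cap\{|z|\leq6\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $j$, write $\zeta=w_j$, and let $\pi=(z,\zeta)$. Then $S:=\pi_*(T|_U)$ is a closed positive $(1,1)$-current on $\Omega:=\{|z|<8\}\times\C$, supported in $\{|\zeta|<1\}$.

We first transfer the lower bound from $T$ to $S$, following the proof of Demailly's comparison theorem \cite[III.7]{Dem}. Let $x\in K\cap U$ with $|z(x)|\leq6$. On $U\cap\{|z-z(x)|<1\}$, set:
\[
\psi'(y):=2\log|\pi(y)-\pi(x)|+\frac s2,\qquad \psi(y):=\max\Big\{\log\frac{|y-x|}3,\ \psi'(y)\Big\}.
\]
The first entry of the maximum is negative, and it is the larger entry when $|y-x|<r^{1/2}/3$. Hence $\{\psi<1\}=\{\psi'<1\}$, and $\psi=\psi'$ near the boundary of this set. The set meets $K$ in a relatively compact subset, so Stokes' theorem gives:
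\[
cs^{-\gamma}\leq\nu_0(T,x,Cr)\leq\int_{\{\psi<1\}}T\wedge(dd^c\psi)^d=2^d\,\nu_0\big(S,\pi(x),e^{1/2}r^{1/4}\big).
\]

Let $u$ be a psh potential of $S$ on $\Omega$. For $|\zeta|>1$, it is the sum of a term $a\log|\zeta|$ and the real part of a Laurent series in $\zeta$, with coefficients holomorphic in $z$. We subtract from $u$ the part with non-negative powers. Then $a>0$: otherwise $u$ would be bounded above, hence constant, on each line $\{z\}\times\C$, which forces $u\equiv0$ and $S=0$. After dividing by $a$, we have:
\[
u=\log|\zeta|+\operatorname{Re}g\quad\text{for }|\zeta|>1,
\]
with $g$ holomorphic and vanishing at $\zeta=\infty$. The function $u$ does not depend on $r$. Jensen's formula and Harnack's inequality now give:
\begin{equation}\label{deep}
u\leq C-cs^{1-\gamma}\quad\text{on }B(\pi(x),r^{1/4}).
\end{equation}

Let $\chi(\zeta)$ be a cut-off function, equal to $0$ near $\{|\zeta|\leq1\}$ and to $1$ for $|\zeta|\geq2$. Put $f:=\chi\,\zeta^ke^{(k-1)g}$. Then $|\pbar f|e^{-(k-1)u}=|\zeta\,\pbar\chi|$. By H\"ormander's theorem \cite[Thm. 4.4.2]{Hor}, we can solve $\pbar v=\pbar f$ with:
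\[
\int_\Omega|v|^2e^{-2(k-1)u}(1+|z|^2+|\zeta|^2)^{-2}\leq C.
\]
For $|\zeta|>2$ the function $v$ is holomorphic, and this estimate shows that its Laurent series has no term of degree $\geq k$. So the holomorphic function $P:=f-v$ is a monic polynomial of degree $k$ in $\zeta$.

The integral of $|P|^2e^{-2(k-1)u}$ over $\{|\zeta|<3\}$ is at most $C$. Thus the coefficients of $P$ are bounded by $e^{Ck}$ for $|z|\leq7$. By \eqref{deep} and the mean value inequality:
\[
|P(\pi(x))|\leq Cr^{-(d+1)/4}\exp\big((k-1)(C-cs^{1-\gamma})\big)\leq r,
\]
provided $C_0$ is large. Finally, we replace the coefficients of $P$ by their Taylor polynomials of degree $Cs$. This changes $P$ by at most $r$ on $\{|z|\leq6,\ |\zeta|\leq1\}$.
\end{proof}

For $|z|\leq6$, the Mahler measure of $P_j(z,\cdot)$ is at most $e^{Ck}$. Hence its roots, and the coefficients of all its monic factors, are also bounded by $e^{Ck}$.

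\section{Estimate on the Number of Meridians}

In this section we split $K$ into sheets at a scale $\eta$ much larger than $r$. We show that the homology classes transverse to these sheets satisfy many short relations, and use this to construct bounded weights.

Let $\eta=\eta(r)<1$ be any number with:
\[
s^{1/3}\leq|\log\eta|\leq2s^{1/3}.
\]
The assumption $\gamma<1/3$ enters through the following two estimates:
\begin{equation}\label{scales}
k(\log s)^2=o(|\log\eta|)\quad\text{and}\quad k^2|\log\eta|=o(s).
\end{equation}
In particular, $s^C$ and $e^{Ck}$ are $\eta^{-o(1)}$, and $r^{1/k}$ is smaller than any fixed power of $\eta$.

\subsection{Tubes and Meridians}

For each box $U$, let $\Sigma_U\subset\C^d$ be the zero set of the product of the discriminants, with respect to $w_j$, of the square-free parts of the $P_j$. It is empty or a hypersurface of degree at most $s^C$. Over any ball which misses $\Sigma_U$, the distinct roots of each $P_j$ are holomorphic functions of $z$ with disjoint graphs.

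\begin{defn}
A point $y\in K$ is {\bf good} if there are a set $O\ni y$ and a box $U$ in its list with $\dist(z(y),\Sigma_U)\geq\eta^{1/10}$. We then also say that $y$ is good for $U$. The other points of $K$ are {\bf bad}.
\end{defn}

\begin{lem}\label{bad}
The bad points can be covered by $\eta^{1/5-2d-o(1)}$ balls of radius $2\eta$.
\end{lem}
\begin{proof}
Suppose that $y\in K$ is within $\eta$ of a bad point. Then both points lie in a common set $O$, so $\dist(z(y),\Sigma_U)\leq2\eta^{1/10}$ for every box in its list. By Lemma \ref{algcover}, this neighborhood of $\Sigma_U$ has volume at most $s^C\eta^{1/5}$ in the unit ball. By Lemma \ref{boxes}, the set of such $y$ has $\|T\|$-mass at most $s^C\eta^{1/5}$. Now apply Lemma \ref{cover}.
\end{proof}

Suppose that we are given factorizations $P_j(z,\cdot)=A_jB_j$ into monic polynomials, for $1\leq j\leq p$. We allow the factor $1$. We write:
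\[
E(z,A,B):=\{w\in K_z\ :\ |A_j(w_j)|<|B_j(w_j)|\text{ for all }j\}.
\]

\begin{lem}\label{tubes}
Let $y$ be good for $U$, and put $z_0:=z(y)$ and $\Delta:=B(z_0,\eta^{1/2})$. There are a number $\delta\in[\eta^2,\eta^{3/2}]$ and at most $k^p$ holomorphic maps $a:B(z_0,\eta^{1/10})\to\C^p$, bounded by $e^{Ck}$, such that the {\bf tubes}
\[
\{z\in\Delta,\ \max_j|w_j-a_j(z)|\leq3\delta\}
\]
are disjoint, lie in $U$, and cover $K\cap U\cap\{z\in\Delta\}$. Each tube meets $K_{z_0}$ in a set of the form $E(z_0,A,B)$, with $|\Res(A_j,B_j)|\geq\eta^{2k^2}$ for all $j$.
\end{lem}
\begin{proof}
We first choose $\delta$ so that no two roots of any one $P_j(z_0,\cdot)$ have their distance in $(\delta,100\delta]$. Let $n_j(t)$ be the largest number of roots of $P_j(z_0,\cdot)$ with mutual distances $>t$. If two of the roots have their distance in $(t,100t]$, then they cannot both lie within $t/4$ of a given $400t$-separated set. In that case $n_j(t/4)>n_j(400t)$. The function $\sum_j n_j$ is monotone and at most $pk$, so one of the values $\delta=2000^i\eta^2$, $0\leq i\leq pk$, has the required property. By \eqref{scales}, $\delta\leq\eta^{3/2}$.

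Being within $\delta$ of each other at $z_0$ is now an equivalence relation on the roots of $P_j$. We call its classes packets. If $a$ and $b$ are distinct roots, then $\log(e^{Ck}/|a-b|)$ is positive and pluriharmonic on $B(z_0,\eta^{1/10})$. By Harnack's inequality, it varies over $\Delta$ by a factor $1+O(\eta^{2/5})$. So over $\Delta$, roots in the same packet stay within $2\delta$ of each other, and roots in different packets stay at least $50\delta$ apart.

Choose one root from each packet, and form all the maps $a=(a_1,\ldots,a_p)$ from these choices. The resulting tubes are disjoint. They cover $K$ over $\Delta$, since on $K$ each $w_j$ is within $(2r)^{1/k}\leq\delta$ of a root of $P_j$. We discard the tubes which miss $K$. The remaining ones lie in $U$, because $a$ varies by $o(1)$ over $\Delta$.

Given a tube, let $A_j$ be the factor of $P_j(z_0,\cdot)$ formed by the packet of $a_j$, with multiplicities, and let $B_j$ be the complementary factor. The resultant is a product of at most $k^2$ differences of roots, each of size at least $\eta^2$. Let $w\in K_{z_0}$. If $|w_j-a_j(z_0)|\leq3\delta$, then $|B_j(w_j)|\geq\eta^{2k}$, and so:
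\[
|A_j(w_j)|\leq2r\eta^{-2k}<|B_j(w_j)|.
\]
Otherwise $w_j$ is close to another packet, and the reverse inequality holds for the same reason.
\end{proof}

Let $G:=H_{2p}(X,X\setminus K;\Z)$, and let $E$ be an open and closed subset of a fiber $K_z$. Choose a smoothly bounded open set $D$, relatively compact in $\{|w|<1\}$, which contains $E$ and whose closure misses $K_z\setminus E$. The class of $\{z\}\times\overline D$, with its complex orientation, is an element:
\[
m(z,E)\in G.
\]
By excision it does not depend on $D$, and it is additive under disjoint unions.

\begin{defn}
The {\bf meridian} of a tube in Lemma \ref{tubes} is $m(z_0,E)$, where $E$ is the intersection of the tube with $K_{z_0}$. We fix a choice of tubes for each good point and each box for which it is good, and write $\W\subset G$ for the set of all their meridians.
\end{defn}

\subsection{Propagation of Meridians}

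As $z$ moves, the sheets of $K$ can merge and then separate in a different pattern. So it is not clear that a meridian can be seen in any distant fiber. We show that it can be seen in most of them.

Cover $K$ by $Ckr^{-2d}$ open balls of radius $2r$, using Lemma \ref{cover}. On $K_z$, consider the equivalence relation generated by lying in a common ball. We call its classes the {\bf atoms} of $K_z$. They are open and closed in $K_z$. Each ball projects to a set of volume at most $Cr^{2d}$, so Markov's inequality gives:
\begin{equation}\label{atoms}
K_z\text{ has at most }Ck\text{ atoms, for a proportion at least }\tfrac34\text{ of }\{|z|<1\}.
\end{equation}

\begin{prop}\label{propagation}
Let $m$ be the meridian of a tube in the box $U$. Then for a proportion at least $3/4$ of the points of $\{|z|<1\}$, we have $m=m(z,E)$ for some union $E$ of atoms of $K_z$.
\end{prop}
\begin{proof}
Write $m=m(z_0,E(z_0,A^0,B^0))$ as in Lemma \ref{tubes}. Let $Y$ be the space of all triples $(z,A,B)$, where $|z|<4$ and $P_j(z,\cdot)=A_jB_j$ are monic factorizations with $\deg A_j=\deg A_j^0$. The projection of $Y$ to $\{|z|<4\}$ is proper, with finite fibers. Define:
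\[
R:=\prod_j\Res(A_j,B_j)\quad\text{and}\quad\Lambda:=k^2|\log\eta|.
\]
The resultant is the Jacobian of the multiplication of monic polynomials. So on $\{R\neq0\}$, the projection is a local biholomorphism. Each resultant is at most $e^{Ck^2}$, which gives $\log|R|\leq\Lambda$ on $Y$. At the point $(z_0,A^0,B^0)$ we have $\log|R|\geq-2p\Lambda$.

Put $b:=2^{2d+2}(2p+1)$, and let $Y_0$ be the connected component of $\{\log|R|>-b\Lambda\}$ which contains this point. We first show that $Y_0$ lies over most $z$. Let $u(z)$ be the maximum of $\log|R|$ on the fiber of $Y_0$ over $z$, and put $u(z):=-b\Lambda$ if this fiber is empty. The function $u$ is upper semi-continuous, because the projection of $Y$ is proper and $\log|R|=-b\Lambda$ on the boundary of $Y_0$. At a point where $u>-b\Lambda$, a local section of $Y_0$ gives a pluriharmonic function which touches $u$ from below. At all other points $u$ attains its minimum. Hence $u$ is psh.

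The non-negative function $\Lambda-u$ therefore has mean at most $(2p+1)\Lambda$ on $B(z_0,2)$, and this ball contains $\{|z|<1\}$. By the choice of $b$, the set $\{u=-b\Lambda\}$ fills at most a quarter of $\{|z|<1\}$.

It remains to see that, at every point of $Y_0$, the set $E(z,A,B)$ is a union of atoms with class $m$. Expanding the Sylvester determinant gives $\Res(A_j,B_j)=FA_j+F'B_j$, where $F$ and $F'$ are polynomials of degree less than $k$ with coefficients bounded by $e^{Ck^2}$. So on $Y_0$, for $|w_j|\leq1$, we have:
\[
\max\{|A_j(w_j)|,|B_j(w_j)|\}\geq e^{-(b+2)\Lambda}\geq r^{1/4},
\]
where we used \eqref{scales}. On $K_z$ the product of the two values is at most $2r$, so the smaller one is at most $2r^{3/4}$. Both polynomials vary by at most $e^{Ck}r$ between points of a common ball of radius $2r$. Thus the same factor is the smaller one throughout each atom, and $E(z,A,B)$ is a union of atoms.

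The same bounds show that $|A_j|\neq|B_j|$ on $K$. Hence, along a local section of $Y_0$, the sets $E(z,A,B)$ are the fibers of a relatively open and closed subset of $K$. Since $z$ is proper on $K$, one open set $D$ computes $m(z,E(z,A,B))$ for all nearby $z$. This class is therefore locally constant on $Y_0$, and so it is equal to $m$.
\end{proof}

\subsection{Bounded Weights}

Recall that a subset of an abelian group is {\bf dissociated} if its finite subsets all have different sums.

\begin{cor}\label{rank}
There is a set $\mathcal B\subset\W$, with at most $Ck\log k$ elements, such that every meridian is a combination of elements of $\mathcal B$ with coefficients in $\{-1,0,1\}$.
\end{cor}
\begin{proof}
Consider a dissociated set of $N$ meridians from a single box. By \eqref{atoms}, Proposition \ref{propagation} and averaging, there is a fiber $K_z$ with at most $Ck$ atoms in which at least $N/2$ of these meridians are classes of unions of atoms. A sum of some of the latter is a combination of the classes of the atoms, with coefficients in $\{0,\ldots,N\}$. Therefore:
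\[
2^{N/2}\leq(N+1)^{Ck},
\]
which gives $N\leq Ck\log k$. There are finitely many boxes, so a bound of the same form holds for every dissociated subset of $\W$.

Let $\mathcal B$ be a maximal dissociated subset. Adding any other meridian to it creates a relation with coefficients in $\{-1,0,1\}$, and this relation must involve the new meridian.
\end{proof}

\begin{prop}\label{weights}
Suppose that $\alpha\in H^{2p}(X,\R)$ vanishes on $X\setminus K$. Fix a constant $C_1$ and a finite set $\mathcal Y\subset H_{2p}(X,\Z)$ containing $0$, both independent of $r$. Then there is a function $\lambda:\W\to\R$ with $|\lambda|\leq\eta^{-o(1)}$ and the following property. Whenever a sum $\sum\pm m_i$ of at most $s^{C_1}$ meridians is the image in $G$ of some $y\in\mathcal Y$, we have:
\[
\sum\pm\lambda(m_i)=\langle\alpha,y\rangle.
\]
\end{prop}
\begin{proof}
Fix an expression of each meridian as in Corollary \ref{rank}. We take the values of $\lambda$ on $\mathcal B$ as unknowns, and extend $\lambda$ to $\W$ by these expressions. The required identities form a linear system in $N\leq Ck\log k$ unknowns. Its coefficients are integers bounded by $s^{C_1}$, and its right-hand sides are bounded by $C$.

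The system is consistent. Indeed, $\alpha$ lifts to $H^{2p}(X,X\setminus K;\R)$, and any lift is a homomorphism $G\to\R$ which solves it. Applying Cramer's rule to a non-zero minor of maximal size, we find a solution bounded by $C\,N!\,s^{C_1N}$. This is $\eta^{-o(1)}$ by \eqref{scales}.
\end{proof}

Note that $\lambda$ need not extend to a homomorphism on $G$. We will only use it on short sums.

\section{Hodge Classes and the Embedding Theorem}

We now use the weights to compute the periods of $\alpha$ on a randomly translated grid. We then deduce the two theorems of the introduction.

Fix a class $\alpha\in H^{2p}(X,\R)$ which vanishes on $X\setminus K$, and a smooth closed real $2d$-form $\sigma$ with no component of type $(d,d)$. The form $\sigma$ restricts to zero on every complex $d$-plane. Our goal is to show that:
\begin{equation}\label{goal}
\int_X\alpha\wedge\sigma=0.
\end{equation}

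\subsection{Cells}

By Morrey's theorem \cite{Mor}, we can embed $X$ real-analytically in some $\R^M$. Let $\Pi$ be the nearest point retraction from a tubular neighborhood onto $X$, which is a real-analytic submersion. Let $\tau$ be a Thom form with compact support in this neighborhood, and write:
\[
\ti\sigma:=\Pi^*\sigma\wedge\tau=\sum_{|I|=2p}\sigma_I*dx_I.
\]
The integral in \eqref{goal} is equal to $\int\Pi^*\alpha\wedge\ti\sigma$. We work inside a fixed compact neighborhood $\mathcal N$ of $\Supp(\tau)$. For $E\subset X$ we write $\ti E:=\Pi^{-1}(E)\cap\mathcal N$. If $E$ is covered by $Jt^{-2d}$ balls of radius $2t$, then $\ti E$ is covered by $CJt^{2p-M}$ balls of radius $t$.

A {\bf cell} is an oriented $2p$-dimensional cube in $\mathcal N$ with edges parallel to the axes. If the boundary of a cell $e$ misses $\ti K$, then $\Pi|_e$ defines a class $[e]\in G$. This class is zero if $e$ itself misses $\ti K$. We write:
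\[
e_I(x):=x+[0,\eta]^I.
\]
Let $H\supset K$ be the union, over all boxes, of the sets $\{|z|\leq2,\ |w|\leq1,\ \max_j|P_j|\leq r^{1/2}\}$.

\begin{lem}\label{count}
The following holds for every sufficiently small $\ell>0$, independent of $r$. Subdivide a cell $f$ of side at most $\ell$ into smaller cells. Then at most $s^C$ of them meet $\ti K$ and have boundary disjoint from $\ti H$.
\end{lem}
\begin{proof}
We may assume that $f$ meets $\ti K$. If $\ell$ is small, then $\Pi(f)$ lies in the core of a box, and the Taylor series of the coordinates of $\Pi$ converge on $f$ at a uniform geometric rate. Truncating them at degree $Cs$, we get polynomials $Q_j$ on $f$, of degree at most $Cs^2$, with $|Q_j-P_j\circ\Pi|\leq r$. The set:
\[
Z:=\Big\{x\in f\ :\ \sum_j|Q_j(x)|^2\leq9pr^2\Big\}
\]
satisfies $f\cap\ti K\subset Z\subset\ti H$. By Milnor's bound \cite[Thm. 3]{Mil}, the number of components of a subset of $\R^{2p}$ defined by weak polynomial inequalities is bounded by a polynomial in the sum of their degrees. So $Z$ has at most $s^C$ components. Each of the cells that we are counting contains one of these components in its interior.
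\end{proof}

We next compute the classes of small cells near a good point. Put $\rho:=\eta^{9/10}$.

\begin{lem}\label{planes}
Suppose that $\xi\in\ti K$ and that $\Pi(\xi)$ is good. There are at most $k^p$ oriented affine planes $V_j\subset\R^M$ of codimension $2p$, and meridians $m_j$, such that:
\begin{enumerate}
\item the constant form $\ti\sigma(\xi)$ restricts to zero on each $V_j$;
\item if $e\subset B(\xi,4\rho)$ is a cell whose boundary is at distance at least $C_2\eta^{3/2}$ from every $V_j$, then $\partial e$ misses $\ti K$ and $[e]=\sum_j(e\cdot V_j)\,m_j$.
\end{enumerate}
Here $C_2$ is a constant, and $e\cdot V_j\in\{-1,0,1\}$ is the intersection number.
\end{lem}
\begin{proof}
Take the tubes of Lemma \ref{tubes} at $\Pi(\xi)$, and let $m_j$ be their meridians. The image of $B(\xi,4\rho)$ under $\Pi$ lies in $U':=U\cap\{z\in\Delta\}$. For the $j$-th tube, put $g_j:=(w-a(z))\circ\Pi$. By excision, the homology in degree $2p$ of $U'$ relative to the complement of the tubes is freely generated by one vertical polydisc for each tube. So if $\Pi(\partial e)$ misses the tubes, we have:
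\[
[e]=\sum_j\deg\big(g_j:\partial e\to\C^p\setminus\{0\}\big)\,m_j.
\]

Let $L_j$ be the first order Taylor polynomial of $g_j$ at $\xi$, and let $V_j:=\{L_j=0\}$, co-oriented by $L_j$. By Cauchy's estimates, on $B(\xi,4\rho)$ we have:
\[
|g_j-L_j|\leq e^{Ck}\eta^{-1/5}\rho^2\leq\eta^{3/2}.
\]
We also have $|L_j|\geq c\dist(\cdot,V_j)$, because $\Pi$ is a submersion and the $w$-derivative of $w-a(z)$ is the identity. Recall that $\delta\leq\eta^{3/2}$. So if $C_2$ is large, then $\Pi(\partial e)$ misses the tubes, and $g_j$ and $L_j$ have the same degree on $\partial e$. This proves (2).

The differential of $\Pi$ at $\xi$ maps the direction of $V_j$ onto the kernel of $d(w-a(z))$. This kernel is a complex $d$-plane, which proves (1).
\end{proof}

\subsection{The Flux Through a Cell}

Fix $\ell$ as in Lemma \ref{count}, and small enough that there is a finite union $Q$ of cubes of the grid $\ell\Z^M$ with $\Supp(\tau)\subset\operatorname{int}Q$ and $Q\subset\operatorname{int}\mathcal N$. From now on we take $\ell/\eta$ to be a power of $2$.

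Choose finitely many cellular cycles which generate $H_{2p}(Q,\Z)$. Let $\mathcal Y$ consist of $0$ and their images under $\Pi_*$. Let $\lambda$ be given by Proposition \ref{weights}. Every sum of meridians below has at most $s^C$ terms, with $C$ independent of $C_1$, and we take $C_1$ larger than these constants.

We say that $e=e_I(x)$ is {\bf regular} if $\partial e$ misses $\ti H$ and $[e]$ is a sum $\sum\pm m_i$ of at most $k^p$ meridians. In this case we define its flux to be:
\[
F_I(x):=\sum\pm\lambda(m_i).
\]
This does not depend on the chosen sum, since $0\in\mathcal Y$. We put $F_I(x):=0$ in all other cases. The function $F_I$ is measurable, as it is locally constant on the open set where $\partial e$ misses $\ti H$. It is bounded by $\eta^{-o(1)}$, and it vanishes unless $e_I(x)$ meets $\ti K$. So Lemma \ref{cover} gives:
\begin{equation}\label{mass}
\eta^{-2p}\int|F_I|\,dx\leq\eta^{-o(1)}.
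\end{equation}

\begin{prop}\label{flux}
The set of $x$ for which the cell $e_I(x)$ is not regular has volume at most $\eta^{2p+1/6}$. Moreover:
\[
\Big|\eta^{-2p}\sum_I\int F_I\,\sigma_I\,dx\Big|\leq\eta^{1/10-o(1)}.
\]
\end{prop}
\begin{proof}
Choose a maximal $\rho$-separated set $\{\xi_i\}$ among the points of $\ti K$ which lie over good points. By Lemma \ref{cover}, it has at most $\eta^{-o(1)}\rho^{2p-M}$ elements. Let $V_{ij}$ and $m_{ij}$ be given by Lemma \ref{planes} at $\xi_i$. Choose smooth functions $\chi_i\geq0$, supported in $B(\xi_i,3\rho)$, with $|\nabla\chi_i|\leq C/\rho$, whose sum is at most $1$ and is equal to $1$ on $\bigcup_i B(\xi_i,2\rho)$.

Call $x$ exceptional if $e=e_I(x)$ satisfies one of the following three conditions.
\begin{enumerate}
\item[(a)] The set $\Pi(e)$ contains a bad point. By Lemma \ref{bad}, these $x$ have volume at most $\eta^{2p+1/5-o(1)}$.
\item[(b)] The boundary $\partial e$ meets $\ti H$. The part of $H$ coming from a given box lies within $\eta^2$ of the set $\{P_1=\cdots=P_p=0\}$, which has pure dimension $d$ and degree at most $s^C$. By Lemma \ref{algcover}, $\ti H$ is covered by $s^C\eta^{2(2p-M)}$ balls of radius $\eta^2$. Each ball meets $\partial e$ for a set of $x$ of volume at most $C\eta^{2p-1}\eta^{2(M-2p+1)}$. The total volume is at most $s^C\eta^{2p+1}$.
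\item[(c)] For some $i$ and $j$, we have $x\in B(\xi_i,3\rho)$ and $\dist(\partial e,V_{ij})<C_2\eta^{3/2}$. Projecting along $V_{ij}$, we see that each pair $(i,j)$ contributes volume at most $C\eta^{2p-1}\eta^{3/2}\rho^{M-2p}$. The total volume is at most $\eta^{2p+1/2-o(1)}$.
\end{enumerate}
Thus the exceptional set has volume at most $\eta^{2p+1/6}$.

Suppose that $x$ is not exceptional. We claim that $e$ is regular and that:
\begin{equation}\label{local}
F_I(x)=\sum_i\chi_i(x)\sum_j\big(e_I(x)\cdot V_{ij}\big)\lambda(m_{ij}).
\end{equation}
By Lemma \ref{planes}, whenever $\chi_i(x)\neq0$ the cell is regular and the inner sum is $F_I(x)$. If $e$ meets $\ti K$, then it does so over a good point, and so $\sum_i\chi_i(x)=1$. If not, then $[e]=0$, the cell is regular, and both sides vanish. This proves the claim.

Both sides of \eqref{local} are bounded by $\eta^{-o(1)}$ almost everywhere. So using \eqref{local} for all $x$ changes the quantity to be estimated by at most $\eta^{1/6-o(1)}$. For an oriented plane $V$ and a test function $g$, the change of variables $x=v-t$ gives:
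\[
\int g(x)\,\big(e_I(x)\cdot V\big)\,dx=\int_{[0,\eta]^I}\Big(\int_{v\in V}g(v-t)*dx_I\Big)dt.
\]
We apply this to $g=\chi_i\sigma_I$, whose gradient is $O(1/\rho)$, and sum over $I$:
\[
\eta^{-2p}\sum_I\int\chi_i\,\sigma_I\,\big(e_I(x)\cdot V_{ij}\big)\,dx=\int_{V_{ij}}\chi_i\,\ti\sigma+O\Big(\frac\eta\rho\,\rho^{M-2p}\Big).
\]
The integral on the right is $O(\rho^{M-2p+1})$, by part (1) of Lemma \ref{planes}. Multiplying by $\lambda(m_{ij})$ and summing over $i$ and $j$, we get a total of at most $(\rho+\eta/\rho)\,\eta^{-o(1)}=\eta^{1/10-o(1)}$.
\end{proof}

\subsection{Vanishing of the Periods}

\begin{proof}[Proof of Theorem \ref{main}]
We first prove \eqref{goal}. Choose $h$ comparable to $\eta^{1/(20M)}$, with $\ell/h$ a power of $2$. For $\theta\in[0,h]^M$, subdivide $Q+\theta$ into cubes of side $h$. Then subdivide each $2p$-dimensional face $f$ of this complex into cells $e_I(x)$ of side $\eta$. Summing over all of these small cells, define:
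\[
\Phi(\theta):=h^{M-2p}\sum F_I(x)\,\sigma_I(x)\quad\text{and}\quad\Psi(\theta):=h^{M-2p}\sum|F_I(x)|.
\]
Let $\mathbb E$ denote the average over $\theta$. Each face contains $(h/\eta)^{2p}$ small cells, so Proposition \ref{flux} and \eqref{mass} give:
\begin{equation}\label{averages}
|\mathbb E\,\Phi|=\Big|\eta^{-2p}\sum_I\int F_I\,\sigma_I\,dx\Big|\leq\eta^{1/10-o(1)},\qquad\mathbb E\,\Psi\leq\eta^{-o(1)}.
\end{equation}
Let $\Theta$ be the set of $\theta$ for which some small cell is not regular. By Proposition \ref{flux}, its proportion in $[0,h]^M$ is at most $Ch^{2p-M}\eta^{1/6}$, which tends to $0$. By Lemma \ref{count}, each face contains at most $s^C$ small cells with non-zero flux. Hence $\Psi\leq h^{-2p}\eta^{-o(1)}$ for every $\theta$, and:
\begin{equation}\label{rare}
\mathbb E\,(\mathbf 1_\Theta\Psi)\leq h^{-M}\eta^{1/6-o(1)}\longrightarrow0.
\end{equation}

Now let $\theta\notin\Theta$. For each face $f$, let $F(f)$ be the sum of the fluxes of its small cells. By Lemma \ref{count}, $[f]$ is a sum $\sum\pm m_i$ of at most $s^C$ meridians, with $F(f)=\sum\pm\lambda(m_i)$. The classes of the faces of a $(2p+1)$-cube add up to zero in $G$, so $F$ is a cocycle by Proposition \ref{weights}.

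We check that $F$ represents $\Pi^*\alpha$. Take one of our generating cycles and translate it by $\theta$, which does not change its image in $H_{2p}(X,\Z)$. It is made of a bounded number of cells of side $\ell$. By Lemma \ref{count}, at most $s^C$ of its small cells meet $\ti K$. So Proposition \ref{weights} applies again, and shows that $F$ and $\Pi^*\alpha$ agree on this cycle. These cycles generate the homology of $Q+\theta$ in degree $2p$, so the two classes are equal.

Let $f^*$ be the dual cell of $f$, which is a cube of dimension $M-2p$ and side $h$. The chain $\sum F(f)f^*$ is Poincar\'e dual to $\Pi^*\alpha$ in the interior of $Q+\theta$. Also, $\int_{f^*}\ti\sigma=h^{M-2p}(\sigma_I(x)+O(h))$ whenever $e_I(x)\subset f$. It follows that:
\[
\int_X\alpha\wedge\sigma=\sum_fF(f)\int_{f^*}\ti\sigma=\Phi(\theta)+O\big(h\,\Psi(\theta)\big).
\]
We average over $\theta\notin\Theta$, and use $|\Phi|\leq C\Psi$ on $\Theta$:
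\[
\frac12\Big|\int_X\alpha\wedge\sigma\Big|\leq|\mathbb E\,\Phi|+C\,\mathbb E\,(\mathbf 1_\Theta\Psi)+Ch\,\mathbb E\,\Psi.
\]
By \eqref{averages} and \eqref{rare}, the right-hand side tends to $0$ with $r$. This proves \eqref{goal}.

We can take $\sigma$ to be the real or imaginary part of any harmonic form of type $(a,b)$, with $a+b=2d$ and $a\neq b$. By the Hodge decomposition, $\alpha$ has type $(p,p)$.

Finally, the classes which vanish on $X\setminus K$ form the annihilator of the image of $H_{2p}(X\setminus K,\Q)$. This subspace is defined over $\Q$, so it is spanned by rational classes, and we have just seen that these have type $(p,p)$. It contains $[T]$, since $T$ vanishes on $X\setminus K$.
\end{proof}

\subsection{The Embedding Theorem}

\begin{proof}[Proof of Theorem \ref{kodaira}]
If \eqref{growth} holds, we may decrease $\beta$ so that $3/4<\beta<1$. Then $(1-\beta)/\beta<1/3$, and Proposition \ref{potential} shows that $T$ is $\gamma$-concentrated for some $\gamma<1/3$. In either case, Theorem \ref{main} and the Lefschetz $(1,1)$-theorem give $[T]\in\mathrm{NS}(X,\R)$.

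The K\"ahler cone is open, so if $[T]$ is K\"ahler, then $X$ has a rational K\"ahler class and Kodaira's theorem applies. Likewise, if $[T]$ is big, then some line bundle has a K\"ahler current in its Chern class. Then $X$ is Moishezon \cite{JS}, and a K\"ahler Moishezon manifold is projective by Moishezon's theorem.
\end{proof}

\section{Deficient Classes}

We close with the classes at the opposite extreme. Following \cite{McC}, a pseudoeffective $(1,1)$-class is {\bf deficient} if none of its closed positive currents charges a pluripolar set. McCleerey asks whether such classes are nef, and whether their potentials with minimal singularities can be unbounded \cite[Question 4.6]{McC}. A variant of Mumford's ruled surface answers both questions.

\begin{prop}
There is a deficient class on a projective threefold which is not nef, and whose only closed positive current has a positive Lelong number along a curve.
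\end{prop}
\begin{proof}
Let $\Gamma$ be a curve of genus at least $2$, and let $V$ be a flat bundle of rank two on $\Gamma$ whose monodromy is dense in $SU(2)$. Let $S=\PP(V)$ be its bundle of lines. The Fubini--Study form descends to a semi-positive form $\omega_V$ on $S$. It represents $\xi:=c_1(\mathcal O_S(1))$, and $\omega_V^2=0$.

If $R\in\xi$ is a closed positive current, then $R\wedge\omega_V=0$. So in a flat trivialization, $R$ is the pull-back of a measure on $\PP^1$. This measure is invariant under the monodromy, hence under $SU(2)$. Thus $R=\omega_V$.

Now let $L$ be a line bundle of degree $1$ on $\Gamma$, and set:
\[
X:=\PP(V\oplus L),\qquad\alpha:=c_1(\mathcal O_X(1)).
\]
The class $\alpha$ has degree $-1$ on the curve $\PP(L)$, so it is not nef. Let $\mu:X'\to X$ be the blow-up of this curve, with exceptional divisor $E$. Projection to $V$ defines a $\PP^1$-bundle $q:X'\to S$ which identifies $E$ with $S$, and:
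\[
\mu^*\alpha=q^*\xi+[E].
\]
So $\alpha$ contains the positive current $T_0:=\mu_*q^*\omega_V$. If $F$ denotes the class of a fiber of $S\to\Gamma$, then $\mu^*\alpha|_E=-F$, and so $[E]|_E=-\xi-F$.

Let $T\in\alpha$ be closed and positive. Write $\mu^*T=a\llbracket E\rrbracket+R$, where $R\geq0$ has generic Lelong number zero along $E$. By Demailly's regularization theorem \cite{Dem92}, the class:
\[
[R]|_E=a\,\xi-(1-a)F
\]
is pseudoeffective. Intersecting it with the nef class $\xi$ gives $a\geq1$. Hence $\mu^*T-\llbracket E\rrbracket$ is a positive current in $q^*\xi$. Its potential is constant on the fibers of $q$, so it is pulled back from $S$, and it must be $q^*\omega_V$.

Therefore $T=T_0$, and its generic Lelong number along $\PP(L)$ is $1$. The current $T_0$ is smooth outside this curve, and it gives no mass to analytic sets of codimension two. So it charges no pluripolar set.
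\end{proof}

\end{document}
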